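# A short proof of the admissible matching bound for square-free powers, with equality for chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau, Das, Roy and Saha proved that $\operatorname{reg} I(\mathcal H)^{[k]}\ge |V(M)|-|M|+k$ for every generalized $k$-admissible matching $M$ of a hypergraph $\mathcal H$. We give a half-page proof without induction: an upper Koszul complex of the ideal retracts onto a skeleton of a simplex. The proof also identifies a Betti number responsible for the bound. As a separate result, we prove their conjecture that the bound is attained for all chordal graphs.

## 1. Introduction

Let $\mathcal H$ be a simple hypergraph with nonempty edges on a finite set $V$. Let $R=\Bbbk[x_v:v\in V]$, where $\Bbbk$ is any field, and write $x_U=\prod_{v\in U}x_v$. A *matching* $M$ is a set of pairwise disjoint edges, and $V(M)$ is their union. The largest size of a matching is $\nu(\mathcal H)$. The $k$-th *square-free power* of the edge ideal is
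$$I(\mathcal H)^{[k]}=\big(x_{V(M)} : M\text{ is a matching with }|M|=k\big).$$

Following [1, Definition 3.1], a matching $M$ is *generalized $k$-admissible* if it has a partition $M=M_1\sqcup\dots\sqcup M_r$ into nonempty parts such that:

1. every edge of $\mathcal H$ contained in $V(M)$ is contained in some $V(M_i)$;
2. $k\le |M|\le r+k-1$;
3. every matching of size $|M_i|$ inside $V(M_i)$ covers $V(M_i)$.

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 3.11]). *Let $1\le k\le\nu(\mathcal H)$, and let $M$ be a generalized $k$-admissible matching of $\mathcal H$. Then*
$$\operatorname{reg} I(\mathcal H)^{[k]}\ \ge\ |V(M)|-|M|+k .$$

### Previous work

The case $k=1$ is the induced matching bound [9, Corollary 3.9]. For induced matchings of graphs, the theorem is due to Erey, Herzog, Hibi and Saeedi Madani [4, Theorem 2.1]. For forests, the exact regularity was determined by Erey and Hibi [5] and Crupi, Ficarra and Lax [3].

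I know of two proofs of the full theorem, both by Chau, Das, Roy and Saha.

- The proof in [1] constructs an Eliahou–Kervaire splitting function to obtain a Betti splitting. It treats hypergraphs with pairwise disjoint edges by one double induction, and the general case by another. It also uses a restriction lemma and the known case $k=1$.
- The proof in [2] applies more generally to "squarefree-power-like functions". It replaces the explicit splitting by a Tor-vanishing criterion and a regularity formula for mixed sums of filtrations, and again proceeds by induction.

### What is new

**A direct proof of Theorem A.** Section 2 contains the entire proof. It uses no splittings, Tor-vanishing, restriction lemma, induction or previously known case. Its only algebraic input is that the Koszul complex computes Tor. Erey and Hibi [5, Section 5] already used the upper Koszul complex for square-free powers of graphs, detecting a first syzygy by showing that the complex is disconnected. The new step is a retraction, which works in every homological degree.

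**A sharper conclusion.** The same proof gives
$$\beta_{|M|-k,\,|V(M)|}\big(I(\mathcal H)^{[k]}\big)\ge\binom{r-1}{|M|-k}.$$
It also proves the generalization in [2]. See Section 3.

**Equality for chordal graphs.** Section 4 proves [1, Conjecture 6.2], which to my knowledge was open. That section is not needed for Theorem A.

## 2. Proof of Theorem A

For a monomial ideal $I$ and a set $W\subseteq V$, the *upper Koszul complex* is the simplicial complex
$$\Delta=\{F\subseteq W : x_{W\setminus F}\in I\}.$$
In the square-free multidegree $W$, the Koszul complex on the variables with coefficients in $I$ has basis $\{x_{W\setminus F}\otimes e_F:F\in\Delta\}$. Its differential is the simplicial boundary. This gives the standard formula [8, Theorem 1.34]
$$\operatorname{Tor}^R_t(I,\Bbbk)_W\cong\widetilde H_{t-1}(\Delta;\Bbbk).\tag{$*$}$$
If this group is nonzero, then $\operatorname{reg}I\ge|W|-t$ by the definition of regularity.

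**Proof of Theorem A.** Put $W=V(M)$, $W_i=V(M_i)$ and $t=|M|-k$. Condition 2 says that $0\le t<r$. For $I=I(\mathcal H)^{[k]}$ we have
$$\Delta=\{F\subseteq W: W\setminus F\text{ contains $k$ disjoint edges}\}.$$

**(a)** *Every subset of $W$ of size at most $t$ is a face of $\Delta$.* Such a set meets at most $t$ edges of $M$, so it avoids at least $k$ of them.

**(b)** *Every face of $\Delta$ meets at most $t$ of the sets $W_i$.* By condition 3, a proper subset of $W_i$ contains at most $|M_i|-1$ disjoint edges. Deleting a vertex destroys at most one edge of a matching, so $W_i$ itself contains at most $|M_i|$. Hence, if $F$ meets $s$ of the $W_i$, condition 1 shows that $W\setminus F$ contains at most $|M|-s$ disjoint edges. For a face $F$, this forces $s\le t$.

Choose $w_i\in W_i$ for each $i$. Let $\Sigma$ be the complex of all subsets of $\{w_1,\dots,w_r\}$ of size at most $t$. By (a), $\Sigma\subseteq\Delta$. By (b), sending every vertex of $W_i$ to $w_i$ defines a simplicial map $\Delta\to\Sigma$. This map is the identity on $\Sigma$, so $\widetilde H_{t-1}(\Sigma;\Bbbk)$ injects into $\widetilde H_{t-1}(\Delta;\Bbbk)$.

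Since $t<r$, the boundary of the simplex $\{w_1,\dots,w_{t+1}\}$ is a nonzero $(t-1)$-cycle of $\Sigma$. It is not a boundary in $\Sigma$, which has no $t$-dimensional faces. Thus $\widetilde H_{t-1}(\Delta;\Bbbk)\neq0$, and $(*)$ gives
$$\operatorname{reg}I\ge|W|-t=|V(M)|-|M|+k.\qquad\blacksquare$$

The argument includes $t=0$, where $\Delta=\Sigma=\{\emptyset\}$ and $\widetilde H_{-1}=\Bbbk$.

## 3. Consequences of the proof

**Betti numbers.** The $(t-1)$-skeleton $\Sigma$ of a simplex on $r$ vertices has $\dim\widetilde H_{t-1}(\Sigma;\Bbbk)=\binom{r-1}{t}$. So the injection above gives $\beta_{t,W}(I)\ge\binom{r-1}{t}$, as stated in the introduction.

**Uniform hypergraphs.** Suppose all edges have size $d$. The *$k$-admissible matching number* $\operatorname{aim}(\mathcal H,k)$ is the largest size of a matching $M$ with a partition satisfying condition 1 and $|M|\le r+k-1$.

Any matching of size $k$ qualifies with $r=1$, so a largest such $M$ satisfies condition 2. Condition 3 holds automatically, by counting vertices. Theorem A therefore yields [1, Theorem 3.16]:
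$$\operatorname{reg}I(\mathcal H)^{[k]}\ge(d-1)\operatorname{aim}(\mathcal H,k)+k\qquad(1\le k\le\nu(\mathcal H)).$$

**Squarefree-power-like functions.** Let $\mu$ be a monotone integer-valued function on the subsets of $V$, and let $I=(x_U:\mu(U)\ge k)$. Let $W=W_1\sqcup\dots\sqcup W_r$ with nonempty parts, and put $t=\mu(W)-k$. Suppose that $0\le t<r$ and that:

- deleting one vertex lowers $\mu$ by at most one;
- $\mu(U)=\sum_i\mu(U\cap W_i)$ for all $U\subseteq W$;
- $\mu(U)<\mu(W_i)$ for all $U\subsetneq W_i$.

The first property gives (a), and the other two give (b). Hence $\operatorname{reg}I\ge|W|-\mu(W)+k$.

For a squarefree-power-like function $\mathtt F$ in the sense of [2], take $\mu(U)=\max\{j:x_U\in\mathtt F(\mathcal H,j)\}$, and let $W$ be a $k$-admissible $\mathtt F$-set. The three properties follow respectively from their axiom (b), their axioms (c) and (d), and their admissibility condition (4). This recovers the general lower bound of [2], including the case of square-free symbolic powers.

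## 4. An additional result: equality for chordal graphs

**Theorem B.** *If $G$ is a chordal graph and $1\le k\le\nu(G)$, then*
$$\operatorname{reg}I(G)^{[k]}=\operatorname{aim}(G,k)+k.$$

This was known for $k=1$ [6], for forests [3, 5], for block graphs [1, Theorem 4.12], and for Cohen–Macaulay chordal graphs when $k=2$ [1, Theorem 5.8].

By Section 3, only the upper bound remains. We apply the usual deletion–link inequality along a perfect elimination order. We show that the vertices by which we take colons always form a set that yields a large admissible matching.

### 4.1. Preliminaries

Identify a vertex set $A$ with the induced subgraph $G[A]$. We use $+$ and $-$ for adding and removing vertices. Call $A$ *matchable* if it has a perfect matching. Let $\delta(A)=|A|-2\nu(A)$, and let $D(A)$ be the set of vertices of $A$ missed by some maximum matching of $A$.

A *barrier* of $A$ is a set $S\subseteq A$ such that $A-S$ has exactly $|S|+\delta(A)$ components of odd size. Facts (F1)–(F3) below belong to classical Tutte–Berge and Gallai–Edmonds theory [7, Chapter 3]. We include their proofs.

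**(F1)** *For $v\notin A$, we have $\nu(A+v)>\nu(A)$ if and only if $v$ has a neighbour in $D(A)$.*

This follows by deleting or adding the matching edge at $v$.

**(F2)** *If an edge $qw$ of a maximum matching $N$ of $A$ has neither end in $D(A)$, then $q$ has no neighbour in $D(A)$.*

Suppose a maximum matching $N'$ misses a neighbour $u$ of $q$. The component of $N\triangle N'$ at $u$ is an alternating path $P$ of even length, possibly zero, from $u$ to a vertex missed by $N$. Switching $N$ along even subpaths starting at that vertex shows that every edge of $N$ on $P$ has an end in $D(A)$. So $qw$ is not on $P$. Replacing $qw$ by $qu$ in $N\triangle P$ gives a maximum matching missing $w$, a contradiction.

**(F3)** *Let $S$ be a barrier of $A$. Every maximum matching of $A$ matches $S$ into distinct odd components of $A-S$, matches each even component perfectly, and matches all but one vertex of each odd component within that component. Consequently $D(A)$ lies in the union of the odd components, and if an odd component $K$ meets $D(A)$, then*
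$$K\cap D(A)=\{w\in K:K-w\text{ is matchable}\}.$$

Each odd component contains a vertex that is missed or matched into $S$. There are at most $\delta(A)+|S|$ such vertices in $A-S$, so equality holds, and the first assertion follows. In particular, a maximum matching missing $w\in K$ contains a perfect matching of $K-w$. This can be exchanged for a perfect matching of any matchable $K-w'$, which proves the last assertion.

Since $G$ is chordal, it has a *perfect elimination order*: a total order $<$ in which the later neighbours of each vertex are pairwise adjacent. Fix one. Chordality is used only through the following fact.

**(F4)** *If $u\in B$ has no later neighbour in $B$, then $u$ is the maximum of its component in $B$.*

Otherwise, take a shortest path in $B$ from $u$ to that maximum. The least vertex of the path is interior. Its two neighbours on the path are therefore adjacent, which shortens the path.

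### 4.2. Good sets

Write $m_K=\max K$. A *witness* for $A$ consists of a barrier $S$ of $A$ and, for each odd component $K$ of $A-S$, a vertex $p_K\notin A$, such that:

- **(W1)** $K-m_K$ and $K+p_K$ are matchable, and $p_K<m_K$;
- **(W2)** no $m_K$ has a later neighbour among the vertices $p_{K'}$.

Call $A$ *good* if it has a witness. The empty set is good. By (W1), each $p_K$ has a neighbour in $K$.

**Lemma 1.** *If $A$ is good and $\nu(A)<k$, then $|A|\le\operatorname{aim}(G,k)+k-1$.*

*Proof.* Let $B$ consist of $A-S$ and all the $p_K$. No $m_K$ has a later neighbour in $B$. By (F4), the connected sets $K+p_K$ lie in distinct components of $B$. In particular the $p_K$ are distinct, so $|B|=|A|+\delta(A)$, and $B$ has $r\ge\delta(A)$ components.

By (W1) and (F3), $B$ has a perfect matching $M$. Its size is
$$|M|=\nu(A)+\delta(A)\le k-1+r.$$
Partitioning $M$ by the components of $B$ shows that $|M|\le\operatorname{aim}(G,k)$. Finally, $|A|=|M|+\nu(A)$. ∎

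**Lemma 2.** *Every good set $A$ has a witness in which all the $m_K$ lie in $D(A)$.*

*Proof.* Take any witness and a maximum matching $N$ of $A$. Call an odd component $K$ *live* if $m_K\in D(A)$, and *dead* otherwise.

By (F3) and (W1), a dead component $K$ is disjoint from $D(A)$. So $N$ matches one of its vertices to some $q_K\in S$. By (F2), $q_K$ has no neighbour in $D(A)$. Remove all these vertices $q_K$ from $S$ to obtain $S'$.

By (F3), the set $A-S'$ is the disjoint union of the live components and some edges of $N$. For live $K$, the vertex $m_K$ has no later neighbour in $A-S'$. By (F4), the live components $K$ lie in distinct components $\widehat K$ of $A-S'$, and $\max\widehat K=m_K$.

Each $\widehat K-K$ is then a union of edges of $N$, and so is every other component of $A-S'$. Thus the odd components are exactly the $\widehat K$, and there are $|S'|+\delta(A)$ of them. The barrier $S'$ with $p_{\widehat K}=p_K$ is the required witness. ∎

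**Lemma 3.** *Let $A$ be good, and let $v$ be later than every vertex of $A$.*

(i) *If $\nu(A+v)>\nu(A)$, then $A+v$ is good.*

(ii) *If $u\notin A$, $u<v$, and $\nu(A+u)=\nu(A+v)=\nu(A)<\nu(A+u+v)$, then $A+v$ and $A+u+v$ are good.*

*Proof.* Take a witness for $A$ as in Lemma 2. Throughout, $K$ denotes an odd component of $A-S$. Note that $p_K<m_K<v$.

(i) We have $\delta(A+v)=\delta(A)-1$. So $S+v$, with the same vertices $p_K$, is a witness for $A+v$.

(ii) By (F1), neither $u$ nor $v$ is adjacent to any $m_K$. By (F4), each $m_K$ is the maximum of its component in $(A-S)+u+v$. Hence the component $C'$ of $v$ in this set is disjoint from every $K$.

Let $C\subseteq C'$ be the component of $v$ in $(A-S)+v$. It consists of $v$ and some even components of $A-S$, so $C-v$ is matchable. Since $\delta(A+v)=\delta(A)+1$, the set $S$ is a barrier of $A+v$. Its odd components are $C$ and the sets $K$.

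By (F1), $u$ has a neighbour $w\in D(A+v)$. Suppose $w$ lies in some $K$. Then $K-w$ is matchable, by (F3) for $A+v$. Since $K$ meets $D(A)$, (F3) for $A$ gives $w\in D(A)$. This contradicts $\nu(A+u)=\nu(A)$. So $w\in C$, and $C-w$ is matchable. Hence $C+u$ is matchable.

Setting $p_C=u$ now gives a witness for $A+v$. Condition (W2) holds because $u$ is adjacent to no $m_K$, and $m_C=v$ is later than $u$ and all the $p_K$.

Finally, $u\in C'$, so $C'$ consists of $u$, $v$ and some even components of $A-S$. The odd components of $(A+u+v)-S$ are therefore exactly the sets $K$. Also $u$ has no neighbour in any $K$, so $u\ne p_K$. Since $\delta(A+u+v)=\delta(A)$, the witness for $A$ is a witness for $A+u+v$. ∎

### 4.3. Proof of Theorem B

For disjoint vertex sets $A$ and $U$, put $R_U=\Bbbk[x_u:u\in U]$ and
$$J(A,U)=\big(x_F:F\subseteq U,\ \nu(A\cup F)\ge k\big)\subseteq R_U,\qquad \rho(A,U)=|A|+\operatorname{reg}\big(R_U/J(A,U)\big).$$
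The zero module has regularity $-\infty$.

Let $J=J(A,U)$ and $u\in U$. Then $J:x_u=J(A+u,U-u)R_U$ and $R_U/(J,x_u)=R_{U-u}/J(A,U-u)$. Adjoining an unused variable does not change regularity. So the exact sequence
$$0\to \big(R_U/(J:x_u)\big)(-1)\to R_U/J\to R_U/(J,x_u)\to0$$
gives the deletion–link inequality
$$\rho(A,U)\le\max\{\rho(A,U-u),\ \rho(A+u,U-u)\}.\tag{$\dagger$}$$

Call $(A,U)$ *tame* if $A$ is good and
$$\nu\big(A\cup\{u\in U:u<\max A\}\big)=\nu(A).$$
The displayed condition is omitted when $A=\emptyset$.

**Claim.** *Every tame pair satisfies $\rho(A,U)\le\operatorname{aim}(G,k)+k-1$.*

The pair $(\emptyset,V)$ is tame, and $\rho(\emptyset,V)=\operatorname{reg}I(G)^{[k]}-1$. So the claim proves the theorem.

We induct on $|U|$. If $\nu(A)\ge k$, then $\rho(A,U)=-\infty$. If $\nu(A\cup U)=\nu(A)<k$, then $J(A,U)=0$ and $\rho(A,U)=|A|$, so Lemma 1 applies. These cases cover $U=\emptyset$.

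Otherwise, add the vertices of $U$ to $A$ in increasing order, and let $v$ be the first that raises the matching number. With $L=\{u\in U:u<v\}$, we have
$$\nu(A\cup L)=\nu(A),\qquad \nu\big((A+v)\cup L\big)=\nu(A)+1.\tag{$\ddagger$}$$
By tameness, $v$ is later than every vertex of $A$. The pair $(A,U-v)$ is tame, so by $(\dagger)$ and induction it suffices to bound $\rho(A+v,U-v)$.

If $\nu(A+v)>\nu(A)$, then $(A+v,U-v)$ is tame by Lemma 3(i) and $(\ddagger)$, and induction applies.

Suppose instead that $\nu(A+v)=\nu(A)$. Put $T=\{u\in L:\nu(A+u+v)>\nu(A)\}$. We first show that
$$\nu\big((A+v)\cup(L-T)\big)=\nu(A).\tag{§}$$
If not, Berge's augmenting path theorem gives an augmenting path in this set for a maximum matching $N$ of $A$. Its interior vertices are covered by $N$, so they lie in $A$. Since $N$ is maximum in $A\cup L$, the path contains $v$, necessarily as an end. The other end is not in $A$, because $\nu(A+v)=\nu(A)$. It is not in $L-T$, by the definition of $T$. This contradiction proves (§).

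By $(\ddagger)$ and (§), $T$ is nonempty. Lemma 3(ii) then shows that $A+v$ is good, as is $A+u+v$ for every $u\in T$.

Apply $(\dagger)$ to the vertices of $T$ in turn, continuing each time with the deletion term. This bounds $\rho(A+v,U-v)$ by the maximum of
$$\rho(A+v,\;U-v-T)$$
and terms of the form
$$\rho(A+u+v,\;U'),\qquad u\in T,\quad U'\subseteq U-u-v.$$
The first pair is tame by (§), and the others are tame by $(\ddagger)$. Induction proves the claim, and hence Theorem B. ∎
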